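\documentclass[11pt]{amsart}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Ps}{\mathcal{P}^{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\grp}[1]{\langle{#1}\rangle}
\newcommand{\nc}[1]{\langle\!\langle{#1}\rangle\!\rangle}
\newcommand{\ip}[1]{\medskip\paragraph{{\em #1}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\EC}{EC}

\title{Quasi-tree quotients of projection complexes}
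\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Mangahas proved that the quotient of a projection complex by a sufficiently spinning family of subgroups is $\delta$--hyperbolic. We show that the quotient is a quasi-tree, with universal constants, once the edge parameter and the spinning constant exceed fixed multiples of the projection constant. Under the strong projection axioms, the quotient is again a projection complex, with the same constants as the original. As an application, the quotient of a mapping class group by a suitable power of a pseudo-Anosov element acts on a finite product of quasi-trees with quasi-isometrically embedded orbits. So do the analogous quotients of residually finite hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bestvina--Bromberg--Fujiwara introduced projection complexes as a way of making groups act on quasi-trees~\cite{BBF}. The input is a set $\Y$ together with numbers $d_y(x,z)$ that measure how far apart $x$ and $z$ appear when seen from $y$. For instance, $\Y$ might consist of the lifts to the hyperbolic plane of a closed geodesic in a surface, with $d_y$ defined by closest point projection to $y$. These numbers satisfy a short list of axioms involving a \emph{projection constant} $\theta$. The output is a graph $\P=\P_K(\Y)$ with vertex set $\Y$ in which, roughly, $x$ and $z$ are adjacent when no $d_y(x,z)$ exceeds $K$. When $K$ is large compared with $\theta$, this graph is quasi-isometric to a tree. Precise definitions are in Section~\ref{sec:prelims}.

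Suppose that a group $G$ acts on $\Y$ and preserves the functions $d_y$. Following Clay--Mangahas--Margalit~\cite{CMM}, subgroups $R_v\leq\Stab_G(v)$, one for each $v\in\Y$, form an \emph{equivariant $L$--spinning family} if the following hold.
\begin{itemize}
\item \emph{Equivariance:} $gR_vg^{-1}=R_{gv}$ for all $g\in G$ and $v\in\Y$.
\item \emph{Spinning:} $d_v(w,rw)\geq L$ for all $w\neq v$ and all nontrivial $r\in R_v$.
\end{itemize}
We write $H=\grp{R_v}$ for the normal subgroup that they generate.

For large $L$, the group $H$ is a free product of some of the $R_v$~\cite{CMM}. A second proof, and the connection with the rotating families of Dahmani--Guirardel--Osin~\cite{DGO}, were given in~\cite{BDDKPS}. Adapting a method of Dahmani--Hagen--Sisto~\cite{DHS}, Clay and Mangahas proved that $\P/H$ is $\delta$--hyperbolic when $L$ exceeds a constant that grows with $K$~\cite[Theorem~1.1]{CM}. Abbott--Berlyne--Mangioni--Ng--Rasmussen have since carried this over to coned-off hyperbolic graphs in their work on random quotients~\cite{ABMNR}. In these results the conclusion about the quotient graph is hyperbolicity. Our first theorem says that the quotient of a projection complex is in fact a quasi-tree.

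\begin{theorem}\label{thm:quasi-tree}
Let $\P=\P_K(\Y)$ be a projection complex with projection constant $\theta$ and $K\geq24\theta$, and let $G$ act on $\P$. If $L>90\theta$ and $\{R_v\}$ is an equivariant $L$--spinning family, then $\P/\grp{R_v}$ is a quasi-tree. More precisely, any two of its vertices are joined by an edge path whose vertices lie within distance $3$ of every edge path between them.
\end{theorem}

The bound on $L$ does not involve $K$. Some lower bound on $K/\theta$ is necessary. Indeed, the definition in~\cite{CM} admits any $K$ for which three bounded image properties hold, and in Section~\ref{sec:examples} we realize the Farey graph in this way, with quotients quasi-isometric to the hyperbolic plane. Thus Theorem~\ref{thm:quasi-tree} is not a consequence of those properties.

Theorem~\ref{thm:quasi-tree} comes from an exact description of the quotient. Bestvina--Bromberg--Fujiwara--Sisto showed that a bounded perturbation of the functions $d_y$ always satisfies their \emph{strong projection axioms}~\cite{BBFS}. Under these axioms, the projection complex $\Ps_K(\Y)$ is the graph in which distinct $x$ and $z$ are adjacent exactly when $d_y(x,z)\leq K$ for all $y$.

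\begin{theorem}\label{thm:structure}
Suppose that $\Y$ satisfies the strong projection axioms with constant $\theta$, that $K\geq2\theta$, and that $G$ acts on $\Ps_K(\Y)$. Let $\{R_v\}$ be an equivariant $L$--spinning family with $L>4K$, and let $H=\grp{R_v}$. Then $\Y/H$ carries $G/H$--invariant distance functions that satisfy the strong projection axioms with the same constant $\theta$, and
\[ \Ps_K(\Y)/H=\Ps_K(\Y/H). \]
\end{theorem}

The theory of projection complexes therefore applies to the quotient with no loss of constants. For example, Clay and Mangahas showed that two given independent WPD elements remain so in the quotient when $L$ is large in terms of those elements~\cite[Theorem~1.2]{CM}. If edge stabilizers are uniformly finite, we can control the whole action.

\begin{corollary}\label{co:acylindrical}
In the setting of Theorem~\ref{thm:structure}, suppose that $K\geq3\theta$ and that each edge of $\Ps_K(\Y)$ is fixed pointwise by at most $B$ elements of $G$. Then $G/H$ acts acylindrically on the quasi-tree $\Ps_K(\Y)/H$, with constants depending only on $B$.
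\end{corollary}

For rotating families on hyperbolic spaces, persistence of acylindricity is studied in~\cite[Proposition~5.33]{DGO}. The hypothesis on edges cannot be replaced by acylindricity of the action of $G$; see Section~\ref{sec:examples}.

Our main application concerns \emph{property (QT)}. A finitely generated group has this property if it acts isometrically on a finite product of quasi-trees so that orbit maps are quasi-isometric embeddings. Bestvina--Bromberg--Fujiwara established it for mapping class groups and for residually finite hyperbolic groups~\cite{BBF21}.

\begin{theorem}\label{thm:qt}
Let $G$ and $f\in G$ be one of the following:
\begin{enumerate}
\item $G=\Mod(S)$, where $S$ is an orientable surface of genus $g$ with $p$ punctures and $3g+p\geq5$, and $f$ is pseudo-Anosov; or
\item $G$ is a residually finite hyperbolic group and $f$ has infinite order.
\end{enumerate}
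There is an $n_0\geq1$ such that $G/\nc{f^n}$ has property (QT) for every positive multiple $n$ of $n_0$.
\end{theorem}

For suitable $n$, the quotients in (1) were known to be hierarchically hyperbolic and to have finite asymptotic dimension~\cite{BHS}. Tao has given a criterion for a hierarchically hyperbolic group to have property (QT)~\cite{Tao}. To apply either that criterion or~\cite{BBF21} to $G/\nc{f^n}$, one would need separability properties of the quotient itself. As far as we know, these are not available in general, either in case (1) or for cocompact lattices in $\mathrm{Sp}(m,1)$ in case (2); a hyperbolic group that is not residually finite has recently been announced~\cite{OAI}. Our proof uses residual finiteness only for $G$.

The strategy of~\cite{CM,DHS} is to lift geodesic polygons and close them up by \emph{bending}. We also bend paths, but we use the standard paths of~\cite{BBFS} in place of geodesics. We call a standard path \emph{taut} if it remains standard however it is bent. The main point is that any two $H$--orbits are joined by a taut path, which is unique up to bending and translation (Proposition~\ref{prop:taut}). The proof removes peaks from a sequence of moves, in the spirit of Newman's lemma~\cite{Newman}; it uses neither windmills nor the free product structure of $H$. We then read off projections in the quotient from taut lifts. Defining projections in a quotient by means of preferred lifts is an idea from the hierarchically hyperbolic setting~\cite{BHS,BHMS,ABMNR}.

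\subsection{Outline of Paper}
Section~\ref{sec:prelims} reviews projection complexes and standard paths. Section~\ref{sec:shortening} proves existence and uniqueness of taut paths, and Section~\ref{sec:lifting} uses them to define distance functions on $\Y/H$. Theorems~\ref{thm:quasi-tree} and~\ref{thm:structure} and Corollary~\ref{co:acylindrical} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:spaces} extends the construction to quasi-trees of spaces, which is what the proof of Theorem~\ref{thm:qt} in Section~\ref{sec:qt} requires. Section~\ref{sec:examples} contains the two examples mentioned above.

\section{Projection complexes and standard paths}\label{sec:prelims}

In this section we fix definitions and recall the properties of standard paths. The lemmas are versions of results in~\cite[Sections~2 and~3]{BBFS}. We include their short proofs because we need these exact formulations.

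\subsection{Projection Complexes}\label{sec:definitions}
Fix $\theta>0$. Suppose that for each $y\in\Y$ we have a symmetric function $d_y\colon(\Y\setminus\{y\})^2\to[0,\infty)$ satisfying the triangle inequality. The \emph{projection axioms} are the following.
\begin{itemize}
\item \emph{Boundedness:} $d_y(x,x)\leq\theta$.
\item \emph{Inequality on triples:} $\min\{d_y(x,z),d_z(x,y)\}\leq\theta$ for distinct $x,y,z$.
\item \emph{Finiteness:} given $x$ and $z$, only finitely many $y$ satisfy $d_y(x,z)>\theta$.
\end{itemize}
By an action on $\Y$, or on one of the graphs below, we always mean one that preserves the functions $d_y$.

For $x\neq z$, let $\mathcal H(x,z)$ consist of $(x,z)$, the pairs $(x,z')$ with $d_z(x,z')>2\theta$, the pairs $(x',z)$ with $d_x(x',z)>2\theta$, and the pairs $(x',z')$ with both $d_x(x',z')>2\theta$ and $d_z(x',z')>2\theta$. Set $d'_y(x,z)=0$ if $y$ belongs to a pair in $\mathcal H(x,z)$, and otherwise let $d'_y(x,z)$ be the infimum of $d_y$ over $\mathcal H(x,z)$~\cite[Definition~3.1]{BBF}. The \emph{projection complex} $\P_K(\Y)$ has an edge between $x$ and $z$ when $d'_y(x,z)\leq K$ for all $y\neq x,z$. Clearly $d'_y\leq d_y$. If $d_y(x,z)>4\theta$, then $\mathcal H(x,z)\subseteq\mathcal H(x,y)$ by~\cite[Corollary~4.3]{BBFS}, and so
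\begin{equation}\label{eq:monotone}
d'_w(x,y)\leq d'_w(x,z)\quad\text{for all }w\notin\{x,y,z\}.
\end{equation}

Write $x\sim_y z$ if $d_y(x,w)=d_y(z,w)$ for all $w\neq y$. This implies $d_y(x,z)\leq\theta$. The \emph{strong projection axioms} are obtained by replacing the Inequality on triples with the following.
\begin{itemize}
\item \emph{Strong axiom:} if $d_y(x,z)>\theta$, then $x\sim_z y$.
\end{itemize}
Note that $d_y(x,z)>\theta$ forces $x\neq z$.

\begin{theorem}[{\cite[Theorem~4.1]{BBFS}}]\label{thm:upgrade}
If $\{d_y\}$ satisfies the projection axioms with constant $\theta$, then there are functions $\{d^s_y\}$ that satisfy the strong projection axioms with constant $11\theta$ and have $|d^s_y-d_y|\leq2\theta$.
\end{theorem}

The functions $d^s_y$ are defined canonically from the $d_y$, so they are preserved by any group that preserves the latter. An $L$--spinning family for $\{d_y\}$ is $(L-2\theta)$--spinning for $\{d^s_y\}$.

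\subsection{Standard Paths}
From here to the end of Section~\ref{sec:lifting}, we assume the strong projection axioms and fix $K\geq2\theta$. Let $\Y_K(x,z)=\{y\neq x,z\mid d_y(x,z)>K\}$, so that distinct $x$ and $z$ are adjacent in $\Ps_K(\Y)$ when this set is empty. The \emph{angle} of an edge path $(v_0,\ldots,v_n)$ at an index $0<i<n$ is $d_{v_i}(v_{i-1},v_{i+1})$. An angle is \emph{small} if it is at most $K$, and a path is \emph{standard} if it has no small angles.

\begin{lemma}\label{lem:split}
If $d_y(x,z)>\theta$, then $\Y_K(x,z)\setminus\{y\}=\Y_K(x,y)\sqcup\Y_K(y,z)$. Moreover, $y\sim_w z$ for $w\in\Y_K(x,y)$ and $y\sim_w x$ for $w\in\Y_K(y,z)$.
\end{lemma}

\begin{proof}
If $d_w(x,y)>\theta$, then $x\sim_y w$, so $d_y(w,z)>\theta$. Hence $w\neq z$ and $y\sim_w z$, which gives $d_w(x,z)=d_w(x,y)$ and $d_w(y,z)\leq\theta$. The symmetric statements hold if $d_w(y,z)>\theta$. Since $K\geq2\theta$, each $w\in\Y_K(x,z)\setminus\{y\}$ falls under one of these two cases.
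\end{proof}

\begin{lemma}\label{lem:standard}
Any $x,z\in\Y$ are joined by a unique standard path $[x,z]=(v_0,\ldots,v_n)$. Its vertices are distinct, and its interior vertices are the elements of $\Y_K(x,z)$. Moreover, $v_i\sim_{v_j}v_{j-1}$ for $i<j$, and $v_k\sim_{v_j}v_{j+1}$ for $k>j$.
\end{lemma}

\begin{proof}
Let $(v_0,\ldots,v_n)$ be standard with $n\geq1$. We claim that $v_0\neq v_n$, that $v_0\sim_{v_n}v_{n-1}$, and that $\Y_K(v_0,v_n)=\{v_1,\ldots,v_{n-1}\}$. This is clear for $n=1$. For $n\geq2$, induction gives $d_{v_{n-1}}(v_0,v_n)=d_{v_{n-1}}(v_{n-2},v_n)>K$, and the claim follows from the Strong axiom and Lemma~\ref{lem:split}. Applying the claim to subpaths and their reverses gives the stated properties. It also gives uniqueness, as $|\Y_K(v_0,v_i)|=i-1$ for $i\geq 1$.

For existence, induct on $|\Y_K(x,z)|$ using Lemma~\ref{lem:split}. If $y\in\Y_K(x,z)$, then the concatenation of $[x,y]$ and $[y,z]$ has angle $d_y(x,z)>K$ at $y$.
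\end{proof}

\begin{lemma}\label{lem:tripod}
Let $[x,z]=(v_0,\ldots,v_n)$ with $n\geq1$, and let $y\notin[x,z]$. There is an index $0\leq j<n$ such that $y\sim_{v_i}z$ for $0<i<j$, such that $y\sim_{v_i}x$ for $j+1<i<n$, and such that $d_{v_{j+1}}(x,y)\leq\theta$ if $j+1<n$.
\end{lemma}

\begin{proof}
Let $j$ be the largest interior index with $d_{v_j}(x,y)>\theta$, or $0$ if there is none. For $0<i<j$, Lemmas~\ref{lem:split} and~\ref{lem:standard} give $y\sim_{v_i}v_j\sim_{v_i}z$. If $j+1<n$, then $d_{v_{j+1}}(x,y)\leq\theta$, so $d_{v_{j+1}}(y,z)>\theta$. The same lemmas then give $y\sim_{v_i}v_{j+1}\sim_{v_i}x$ for $j+1<i<n$.
\end{proof}

\begin{lemma}\label{lem:bottleneck}
Every vertex of $[x,z]$ lies within distance $2$ of every edge path from $x$ to $z$ in $\Ps_K(\Y)$.
\end{lemma}

\begin{proof}
Let $(y_0,\ldots,y_m)$ be such a path and let $v\neq x$ lie on $[x,z]$. Take the least $k$ with $v\in[x,y_k]$. Write $[x,y_k]=(v_0,\ldots,v_n)$, $v=v_i$ and $y=y_{k-1}$. It suffices to show that $i\geq n-2$, so suppose otherwise. If $y\in[x,y_k]$, then $y=v_{n-1}$ and so $v\in[x,y]$. If not, let $j$ be given by Lemma~\ref{lem:tripod}. We have $j\geq n-2$, as otherwise $v_{n-1}$ would lie in the empty set $\Y_K(y,y_k)$. Thus $y\sim_v y_k$, and again $v\in[x,y]$. This contradicts the choice of $k$.
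\end{proof}

We use Manning's bottleneck criterion~\cite{Manning} in the form stated in~\cite[Section~3]{BBFS}: a connected graph is a quasi-tree if, for some $\Delta$, any two vertices are joined by a path contained in the $\Delta$--neighborhood of every path between them. In particular, $\Ps_K(\Y)$ is a quasi-tree.

\section{Shortening via weights}\label{sec:shortening}

In this section we prove the main technical result, Proposition~\ref{prop:taut}. Here and in Section~\ref{sec:lifting}, $\{R_v\}$ is an equivariant $L$--spinning family with $\epsilon=L-4K>0$, and $H=\grp{R_v}$. For $a,b\neq v$ and distinct $r,r'\in R_v$, the triangle inequality gives
\begin{equation}\label{eq:spin}
d_v(a,rb)+d_v(a,r'b)\geq L.
\end{equation}

\ip{Weights.} Let $\phi(t)=\max\{t-K,0\}$. The \emph{weight} $W(\gamma)$ of an edge path $\gamma$ is the sum of $\phi$ over its angles. We set
\[ D(x,z)=W([x,z])=\sum_{w\neq x,z}\phi(d_w(x,z)). \]

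\begin{lemma}\label{lem:weight}
If an edge path $\gamma$ from $x$ to $z$ has exactly $m\in\{1,2\}$ small angles, then $D(x,z)\leq W(\gamma)+2mK$.
\end{lemma}

\begin{proof}
We first show that any three distinct vertices $x,y,z$ satisfy
\begin{equation}\label{eq:triangle}
D(x,z)+\phi(d_x(y,z))\leq D(x,y)+D(y,z)+\phi(d_y(x,z))+\tfrac32K.
\end{equation}
If $y\in[x,z]$, then $d_x(y,z)\leq\theta$ and $D(x,z)=D(x,y)+D(y,z)+\phi(d_y(x,z))$. Otherwise, in the notation of Lemma~\ref{lem:tripod}, for $0<i<n$ we have
\[ \phi(d_{v_i}(x,z))\leq\phi(d_{v_i}(x,y))+\phi(d_{v_i}(y,z))+e_i, \]
where $e_j=K$, $e_{j+1}=\theta$, and the other $e_i$ vanish. Summing proves~\eqref{eq:triangle}, because the term $\phi(d_x(y,z))$ of $D(y,z)$ has not been used.

To prove the lemma we may assume that $x\neq z$. If $m=1$, then $\gamma$ is a concatenation of $[x,u]$ and $[u,z]$ with $d_u(x,z)\leq K$, and~\eqref{eq:triangle} applies directly.

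If $m=2$, then $\gamma$ is a concatenation of nontrivial paths $[x,u]$, $[u,v]$ and $[v,z]$ with $d_u(x,v)\leq K$ and $d_v(u,z)\leq K$. The case $u=z$ is trivial. Otherwise~\eqref{eq:triangle} gives
\begin{align*}
D(u,z)+\phi(d_u(v,z))&\leq D(u,v)+D(v,z)+\tfrac32K,\\
D(x,z)&\leq D(x,u)+D(u,z)+\phi(d_u(x,z))+\tfrac32K.
\end{align*}
Also $\phi(d_u(x,z))\leq d_u(v,z)\leq\phi(d_u(v,z))+K$. Together these yield $D(x,z)\leq W(\gamma)+4K$.
\end{proof}

\ip{Bending.} Let $\gamma=(v_0,\ldots,v_n)$ be an edge path. As in~\cite[Section~4]{CM}, to \emph{bend} $\gamma$ at $v_i$ by $r\in R_{v_i}$ is to apply $r$ to the part of $\gamma$ from $v_i$ onward. We need to bend at all vertices at once. Given $\mathbf r=(r_0,\ldots,r_n)$ with $r_i\in R_{v_i}$, put $g_{-1}=1$ and $g_i=r_0\cdots r_i$, and define the \emph{bending}
\[ \gamma^{\mathbf r}=(g_0v_0,g_1v_1,\ldots,g_nv_n). \]
This is a path from $v_0$ to $r_0\cdots r_nv_n$ whose edges are the translates $g_i(v_i,v_{i+1})$. It has the following two properties.
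\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Its angle at the index $i$ is $d_{v_i}(v_{i-1},r_iv_{i+1})$, which depends only on $r_i$.
\item\label{B2} Replacing $r_i$ by $r_i'$ bends it at $g_iv_i$ by $\rho=g_{i-1}r_i'r_i^{-1}g_{i-1}^{-1}$, and replaces $g_n$ by $\rho g_n$. As $r_i'$ varies, $\rho$ ranges over $R_{g_iv_i}$.
\end{enumerate}
By~\ref{B2}, being a bending of one another is an equivalence relation on edge paths.

\begin{lemma}\label{lem:shorten}
Let $\gamma$ be a standard path and let $\gamma'$ be a bending of $\gamma$, with endpoints $x$ and $z$. Suppose that $\gamma'$ has one or two small angles, and that no angle of $\gamma'$ exceeds the corresponding angle of $\gamma$. Then $D(x,z)\leq W(\gamma)-\epsilon$.
\end{lemma}

\begin{proof}
Say $\gamma'$ has $m$ small angles. By~\ref{B1} and~\eqref{eq:spin}, the corresponding angles of $\gamma$ are at least $L-K$. Hence $W(\gamma')\leq W(\gamma)-m(L-2K)$, and Lemma~\ref{lem:weight} gives $D(x,z)\leq W(\gamma)-m\epsilon$.
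\end{proof}

\ip{Taut paths.} A path is \emph{taut} if all of its bendings are standard. By~\ref{B1} and Lemma~\ref{lem:standard}, the path $[x,z]$ is taut if and only if
\begin{equation}\label{eq:taut}
d_w(x,rz)>K\quad\text{for all }w\in\Y_K(x,z)\text{ and }r\in R_w.
\end{equation}
Paths of length at most one are taut. So are subpaths, reverses, bendings and $G$--translates of taut paths.

\begin{proposition}\label{prop:taut}
Let $x,z\in\Y$.
\begin{enumerate}
\item There is an $h\in H$ such that $[x,hz]$ is taut.
\item Suppose that $[x,z]=(v_0,\ldots,v_n)$ and $[x,hz]$ are both taut, where $h\in H$. Then there are $r_i\in R_{v_i}$ such that $h=r_0\cdots r_n$ and $[x,hz]=[x,z]^{\mathbf r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g\in H$ write $\gamma_g=[x,gz]$. A \emph{move at $v$} replaces $g$ by $rg$, where $r\in R_v$ is nontrivial. Suppose that $v$ lies on $\gamma_g$, and bend $\gamma_g$ at $v$ by $r$. If the result is standard, then it equals $\gamma_{rg}$, and we call the move \emph{level}. If not, we call the move a \emph{descent}; in this case $W(\gamma_{rg})\leq W(\gamma_g)-\epsilon$ by Lemma~\ref{lem:shorten}. The reverse of a level move is level, and we call the reverse of a descent an \emph{ascent}. Every move has exactly one of these three types, since by~\eqref{eq:spin} the vertex $v$ lies on at least one of $\gamma_g$ and $\gamma_{rg}$.

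The path $\gamma_g$ is taut exactly when no descent starts at $g$. Weights are nonnegative, so every sequence of descents terminates. This proves (1).

For (2), give a descent starting at $g$, and its reverse, the \emph{height} $\lfloor W(\gamma_g)/\epsilon\rfloor$. The \emph{complexity} of a finite sequence of moves is the list of heights of its ascents and descents, in nonincreasing order. Such lists are well ordered lexicographically. Since the $R_v$ generate $H$, there is a sequence of moves from $1$ to $h$, and we take one of least complexity. If all of its moves are level, then (2) follows from~\ref{B2}.

Suppose not. Level moves preserve tautness, so the first move that is not level is an ascent and the last is a descent. The sequence therefore contains an ascent from some $a$ to $g$, followed by level moves (possibly none) from $g$ to $g'$, followed by a descent from $g'$ to some $b$. We will replace this portion by one of lower complexity.

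Let $\gamma=\gamma_g=(u_0,\ldots,u_k)$. For $\mathbf t\in\prod R_{u_i}$ put $h(\mathbf t)=t_0\cdots t_kg$, so that $\gamma^{\mathbf t}$ joins $x$ to $h(\mathbf t)z$. By~\ref{B2}, changing one coordinate of $\mathbf t$ changes $h(\mathbf t)$ by a move, and every move from $h(\mathbf t)$ at a vertex of $\gamma^{\mathbf t}$ arises in this way. Hence
\[ g=h(\mathbf 1),\qquad g'=h(\mathbf s),\qquad a=h(\mathbf a),\qquad b=h(\mathbf b), \]
where $\gamma^{\mathbf s}=\gamma_{g'}$, the tuple $\mathbf a$ differs from $\mathbf 1$ at a single index $i$, and $\mathbf b$ differs from $\mathbf s$ at a single index $j$. The unique small angle of $\gamma^{\mathbf a}$ is at $i$, and that of $\gamma^{\mathbf b}$ is at $j$.

Now change $\mathbf a$ into $\mathbf b$ one coordinate at a time. First make all of the changes that decrease an angle, and then make the rest. Let $\mathbf t$ be any tuple that occurs. By~\ref{B1}, the path $\gamma^{\mathbf t}$ has no small angles except possibly at $i$ and $j$. During the first stage, its angles are at most those of $\gamma^{\mathbf a}$. So they are at most those of $\gamma_g$, and the angle at $i$ is small. During the second stage, its angles are at most those of $\gamma^{\mathbf b}$. So they are at most those of $\gamma_{g'}$, and the angle at $j$ is small. In either case Lemma~\ref{lem:shorten} gives
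\[ W(\gamma_{h(\mathbf t)})\leq\max\{W(\gamma_g),W(\gamma_{g'})\}-\epsilon. \]
We have thus joined $a$ to $b$ by a sequence of moves in which every height is strictly less than the larger of the two heights in the original portion. Substituting this sequence lowers the complexity, which is a contradiction.
\end{proof}

Applying the second item to the trivial path $[x,x]$ shows that $[x,hx]$ is taut only if $h\in R_x$. As subpaths of taut paths are taut, we obtain the following.

\begin{corollary}\label{co:orbits}
We have $\Stab_H(x)=R_x$ for all $x\in\Y$. The vertices of a taut path lie in distinct $H$--orbits.
\end{corollary}

\section{Lifting triples}\label{sec:lifting}

In this section we define distance functions on $\Y/H$ and show that a triple with a large projection lifts to a triangle with taut sides. Bars denote images in the quotient by $H$.

Let $\bar x,\bar z\neq\bar y$. Choose a lift $y$, and then use Proposition~\ref{prop:taut}(1) to choose lifts $x$ and $z$ so that $[y,x]$ and $[y,z]$ are taut. Define
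\begin{equation}\label{eq:dbar}
\bar d_{\bar y}(\bar x,\bar z)=\inf_{r\in R_y}d_y(x,rz).
\end{equation}
If $x'$ is another choice for $x$, then $[y,x']=[y,x]^{\mathbf r}$ by Proposition~\ref{prop:taut}(2). This path has the same first edge as $[y,r_0x]$, so Lemma~\ref{lem:standard} gives
\begin{equation}\label{eq:direction}
x'\sim_y r_0x,\qquad\text{where } r_0\in R_y.
\end{equation}
The same applies to $z$. Hence~\eqref{eq:dbar} does not depend on the choice of $x$ and $z$. Since $G$ preserves tautness, it does not depend on the choice of $y$ either, and the functions $\bar d_{\bar y}$ are $G/H$--invariant.

\begin{lemma}\label{lem:lift}
The following statements hold.
\begin{enumerate}
\item If $y$ is an interior vertex of a taut path $[x,z]$, then $\bar d_{\bar y}(\bar x,\bar z)>K$.
\item If $\bar d_{\bar y}(\bar x,\bar z)>\theta$, then there are lifts $x,y,z$ such that $[x,y]$, $[y,z]$ and $[x,z]$ are all taut. These lifts satisfy $d_y(x,z)\geq\bar d_{\bar y}(\bar x,\bar z)$.
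\end{enumerate}
\end{lemma}

\begin{proof}
In (1), we have $\bar y\neq\bar x,\bar z$ by Corollary~\ref{co:orbits}, and $x,y,z$ may be used in~\eqref{eq:dbar}. Every term in the infimum exceeds $K$ by~\eqref{eq:taut}, and at most one is less than $L/2$ by~\eqref{eq:spin}. So the infimum exceeds $K$.

For (2), choose lifts with $[y,x]$ and $[y,z]$ taut. If $d_y(x,rz)\leq K$ for some $r\in R_y$, replace $z$ by $rz$. In any case $d_y(x,z)\geq\bar d_{\bar y}(\bar x,\bar z)>\theta$, so Lemma~\ref{lem:split} applies. We verify~\eqref{eq:taut}. Let $w\in\Y_K(x,z)$ and $r\in R_w$. If $w=y$, then $d_w(x,rz)>K$ by the choice of $z$. If $w\in\Y_K(x,y)$, then $ry\sim_w rz$, and so $d_w(x,rz)=d_w(x,ry)>K$. If $w\in\Y_K(y,z)$, then $x\sim_w y$, and so $d_w(x,rz)=d_w(y,rz)>K$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:quasi-tree} and~\ref{thm:structure}}\label{sec:proofs}

In this section we check the axioms for the functions~\eqref{eq:dbar} and identify the resulting graph. We then deduce Corollary~\ref{co:acylindrical} and Theorem~\ref{thm:quasi-tree}.

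\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Symmetry, the triangle inequality and Boundedness pass to $\bar d_{\bar y}$ because $R_y$ is a group that preserves $d_y$.

\medskip\noindent{\it Strong axiom.} Suppose that $\bar d_{\bar y}(\bar x,\bar z)>\theta$, so that $\bar x\neq\bar z$, and take lifts as in Lemma~\ref{lem:lift}(2). Given $\bar w\neq\bar z$, choose a lift with $[z,w]$ taut. Since $x\sim_z y$ and the paths $[z,x]$ and $[z,y]$ are taut,
\[ \bar d_{\bar z}(\bar x,\bar w)=\inf_{r\in R_z}d_z(x,rw)=\inf_{r\in R_z}d_z(y,rw)=\bar d_{\bar z}(\bar y,\bar w). \]

\noindent{\it Finiteness.} Fix $\bar x\neq\bar z$ and a taut path $(v_0,\ldots,v_n)$ between lifts of these points. Suppose that $\bar d_{\bar y}(\bar x,\bar z)>\theta$, and take lifts as in Lemma~\ref{lem:lift}(2). By Proposition~\ref{prop:taut}(2), we have $[x,z]=(w_0,\ldots,w_n)$, where each $(w_i,w_{i+1})$ is an $H$--translate of $(v_i,v_{i+1})$. If $y\in[x,z]$, then $\bar y$ is one of the $\bar v_i$.

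Otherwise, for $0<i<n$ one of $d_{w_i}(x,y)$ and $d_{w_i}(y,z)$ exceeds $\theta$, so that $w_i\sim_y x$ or $w_i\sim_y z$. It follows that $w_i\sim_y x$ and $w_{i+1}\sim_y z$ for some $0\leq i<n$. Then $d_y(w_i,w_{i+1})=d_y(x,z)>\theta$. Thus $\bar y$ lies in the image of one of the $n$ finite sets $\{u\mid d_u(v_i,v_{i+1})>\theta\}$.

\medskip\noindent{\it The graph.} Edges of $\Ps_K(\Y)$ are taut. By Corollary~\ref{co:orbits} and Proposition~\ref{prop:taut}(2), the endpoints of an edge have distinct images, and these images determine its $H$--orbit. So $\Ps_K(\Y)/H$ is a simplicial graph. All taut paths between lifts of distinct $\bar x$ and $\bar z$ have the same length, and $\bar x$ and $\bar z$ are adjacent in $\Ps_K(\Y)/H$ exactly when this length is $1$. If it is $1$, then no $\bar d_{\bar y}(\bar x,\bar z)$ exceeds $K$, by Lemma~\ref{lem:lift}(2). If it is larger, then some $\bar d_{\bar y}(\bar x,\bar z)$ exceeds $K$, by Lemma~\ref{lem:lift}(1). Hence $\Ps_K(\Y)/H=\Ps_K(\Y/H)$.
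\end{proof}

By Lemma~\ref{lem:lift}(1), the standard paths of the quotient are the images of the taut paths. In particular, by~\eqref{eq:spin}, a standard path whose angles are less than $L-K$ maps to a standard path of the same length.

\begin{proof}[Proof of Corollary~\ref{co:acylindrical}]
An element of $G/H$ that fixes two distinct vertices fixes the first edge $\bar e$ of the standard path between them. Choose a lift $e$ of $\bar e$. Since $H$ is transitive on the oriented edges above $\bar e$, the element has a representative in $G$ that fixes $e$ pointwise. So the common stabilizer of two distinct vertices has order at most $B$.

By~\cite[Theorem~3.9]{BBFS}, for $K\geq3\theta$ an action on a complex $\Ps_K$ is acylindrical provided that, for some $N$ and $B$, any $N$ distinct interior vertices of a standard path have a common stabilizer of order at most $B$. The constants obtained there depend only on $N$ and $B$. We apply this to $\Ps_K(\Y/H)$ with $N=2$.
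\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi-tree}]
Let $\Ps=\Ps_{22\theta}(\Y)$ be built from the functions $d^s_y$ of Theorem~\ref{thm:upgrade}. Since $L-2\theta>4\cdot22\theta$, Theorem~\ref{thm:structure} applies to $\Ps$. If $x$ and $z$ are adjacent in $\Ps$, then $d'_y(x,z)\leq d_y(x,z)\leq24\theta\leq K$ for all $y$. Thus $\Ps$ is a subgraph of $\P$ with the same vertex set.

Next let $x$ and $z$ be adjacent in $\P$, and let $y$ be an interior vertex of the standard path $[x,z]$ in $\Ps$. Then $d_y(x,z)>20\theta$. So $d'_z(x,y)\leq\theta$, and~\eqref{eq:monotone} gives $d'_w(x,y)\leq K$ for $w\notin\{x,y,z\}$. Hence $y$ is adjacent to $x$ in $\P$.

Now let $\beta$ be any edge path from $\bar x$ to $\bar z$ in $\P/H$. Lift each edge of $\beta$ to $\P$, replace it by the standard path in $\Ps$ with the same endpoints, and project back. The result is an edge path $\beta'$ from $\bar x$ to $\bar z$ in $\Ps/H$, and its vertices lie within distance $1$ of $\beta$ in $\P/H$. By Theorem~\ref{thm:structure} we may apply Lemma~\ref{lem:bottleneck} to $\Ps/H$. Every vertex of the standard path $[\bar x,\bar z]$ is therefore within distance $2$ of $\beta'$, and so within distance $3$ of $\beta$. The bottleneck criterion completes the proof.
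\end{proof}

\section{Quasi-trees of spaces}\label{sec:spaces}

In this section we build an action of $G/H$ on a quasi-tree in which distances are bounded below by projections computed before taking the quotient.

A \emph{system of graphs} with constant $\theta$ consists of a connected graph $C_y$ for each $y\in\Y$ and nonempty sets of vertices $\pi_y(x)\subseteq C_y$ for $x\neq y$, such that the functions $d_y(x,z)=\diam(\pi_y(x)\cup\pi_y(z))$ satisfy the projection axioms with constant $\theta$. An action on the system is an action on $\bigsqcup C_y$ with $g\pi_y(x)=\pi_{gy}(gx)$. We write $\{t\}_\kappa$ for $t$ if $t\geq\kappa$, and for $0$ otherwise.

\begin{theorem}[\cite{BBF,BBFS}]\label{thm:bbf}
Suppose that a group acts on a system of graphs with constant $\xi$ in which the $C_y$ are uniformly quasi-isometric to trees. Then it acts on a quasi-tree $\cT$ that contains the $C_y$ equivariantly and satisfies
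\[ d_{\cT}(C_x,C_z)\geq\tfrac18\sum_{y\neq x,z}\{d_y(x,z)\}_{46\xi}. \]
\end{theorem}

Here $\cT$ is the quasi-tree of spaces with parameter $44\xi$ built from the functions $d_y^s$ of Theorem~\ref{thm:upgrade}. The inequality follows from the lower bound $\frac14\sum\{d^s_y(x,z)\}_{44\xi}$ of~\cite[Theorem~6.3]{BBFS}. See~\cite[Section~2.3]{BBF21} for a summary of both facts.

Given a spinning family on a system with constant $\theta$, we call a pair $(x,z)$ \emph{efficient} if
\[ d_y(x,z)\leq d_y(x,rz)+5\theta\quad\text{for all }y\neq x,z\text{ and }r\in R_y. \]

\begin{proposition}\label{prop:spaces}
Let $G$ act on a system of graphs with constant $\theta$, let $\{R_y\}$ be an equivariant $L$--spinning family with $L>90\theta$, and let $H=\grp{R_y}$. Suppose that the graphs $C_y/R_y$ are uniformly quasi-isometric to trees.
\begin{enumerate}
\item For all $x,z\in\Y$ there is an $h\in H$ such that $(x,hz)$ is efficient.
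\item The group $G/H$ acts on a quasi-tree $\cT$ that equivariantly contains a copy $C_{\bar y}$ of $C_y/R_y$ for each $\bar y\in\Y/H$. For every efficient pair $(x,z)$,
\[ d_{\cT}(C_{\bar x},C_{\bar z})\geq\tfrac1{16}\sum_{y\neq x,z}\{d_y(x,z)\}_{2000\theta}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
We apply the preceding sections to the functions $d^s_y$ with $K=22\theta$. For these functions the spinning constant exceeds $4K$.

Take a taut path from $x$ to a point of $Hz$. Using~\ref{B1}, bend it so that each angle is within $\theta$ of its infimum over all bendings, and call the result $[x,hz]$. For interior vertices $y$ and all $r\in R_y$ we have $d^s_y(x,hz)\leq d^s_y(x,rhz)+\theta$. By~\eqref{eq:spin}, the same holds for $y\notin[x,hz]$, since then $d^s_y(x,hz)\leq K$. This proves (1).

Conversely, if $(x,z)$ is efficient, then $[x,z]$ is taut. Otherwise, \eqref{eq:taut} and~\eqref{eq:spin} would give $y$ and $r$ with $d^s_y(x,rz)\leq K$ and $d^s_y(x,z)>3K$, whereas efficiency gives $d^s_y(x,z)\leq K+9\theta$.

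Let $C_{\bar y}$ be the image of $C_y$ in the quotient of $\bigsqcup C_y$ by $H$. It is a copy of $C_y/R_y$ by Corollary~\ref{co:orbits}. Let $\pi_{\bar y}(\bar x)$ be the union of the images of the sets $\pi_y(x)$ over all lifts for which $[y,x]$ is taut. By~\eqref{eq:direction}, its diameter is at most $11\theta+2\theta=13\theta$. Put $e_{\bar y}(\bar x,\bar z)=\diam(\pi_{\bar y}(\bar x)\cup\pi_{\bar y}(\bar z))$.

Suppose that $[y,x]$ and $[y,z]$ are taut, and let $\iota=\inf_{r\in R_y}d_y(x,rz)$. The images of a point of $\pi_y(x)$ and a point of $\pi_y(z)$ are at a distance between $\iota-2\theta$ and $\iota$. Therefore
\begin{equation}\label{eq:compare}
\iota-2\theta\leq e_{\bar y}(\bar x,\bar z)\leq\iota+26\theta.
\end{equation}
In particular $e_{\bar y}\leq\bar d^{\,s}_{\bar y}+28\theta$, where $\bar d^{\,s}_{\bar y}$ is defined from $d^s_y$ by~\eqref{eq:dbar}. By Theorem~\ref{thm:structure}, the functions $\bar d^{\,s}_{\bar y}$ satisfy the projection axioms with constant $11\theta$. So the $C_{\bar y}$ form a system of graphs with constant $39\theta$, on which $G/H$ acts. Let $\cT$ be given by Theorem~\ref{thm:bbf}.

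Finally, let $(x,z)$ be efficient. The elements $y$ with $d_y(x,z)\geq2000\theta$ are interior vertices of the taut path $[x,z]$, so their images differ from each other and from $\bar x$ and $\bar z$. For each of them, \eqref{eq:compare} gives $e_{\bar y}(\bar x,\bar z)\geq d_y(x,z)-7\theta$. This exceeds both $46\cdot39\theta$ and $d_y(x,z)/2$, and (2) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:qt}}\label{sec:qt}

In this section we apply Proposition~\ref{prop:spaces} to finitely many systems at once. As in~\cite{BBF21}, we detect word length with finitely many orbits of subsets of curve graphs, and we use residual finiteness to sort them into systems. Hierarchy paths are used for a similar purpose in~\cite{Tao}. The new step is to put the axes of the conjugates of $f$ into every system, so that every system descends to the quotient.

\ip{Background.} Let $G=\Mod(S)$. A \emph{domain} is an essential connected subsurface $Y$ other than a pair of pants; this includes annuli and $S$ itself. Two domains are \emph{transverse} if their boundaries intersect essentially. Let $\cC(Y)$ be the curve graph of $Y$, and let $\pi_Y$ and $d_Y$ be the subsurface projection and distance. Let $\cM$ be the marking graph, on which $G$ acts properly and cocompactly, and fix $\mu_0\in\cM$. We use the following facts, in which all constants depend only on $S$ and $f$.
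\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The graphs $\cC(Y)$ are hyperbolic, and are quasi-lines when $Y$ is an annulus~\cite{MM1,MM2}. For other $Y$, the image of $\Stab_G(Y)$ in the isometry group of $\cC(Y)$ acts acylindrically~\cite{Bowditch}.
\item\label{M2} If $Y$ and $Z$ are transverse and $\mu\in\cM$, then $\min\{d_Y(\mu,\partial Z),d_Z(\mu,\partial Y)\}$ is bounded~\cite{Behrstock}. A geodesic in $\cC(S)$ whose vertices all cut $Y\neq S$ has bounded projection to $Y$~\cite{MM2}.
\item\label{M3} For $\mu,\nu\in\cM$, only finitely many $d_Y(\mu,\nu)$ exceed a uniform constant. For each $T$ there is an $\ell$ such that $d_{\cM}(\mu,\nu)\geq\ell$ implies $d_Y(\mu,\nu)\geq T$ for some $Y$~\cite{MM2}.
\item\label{M4} Any two markings are joined by a \emph{hierarchy path}, an edge path in $\cM$ whose projection to each $\cC(Y)$ is a uniform unparametrized quasi-geodesic~\cite{MM2,BHS2}.
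\item\label{M5} The group $G$ is residually finite~\cite{Grossman}. It has a finite index subgroup such that distinct domains in the same orbit are transverse~\cite[Proposition~5.8]{BBF}.
\item\label{M6} Let $\EC(f)$ be the maximal virtually cyclic subgroup containing $f$, and fix a connected $\EC(f)$--invariant subgraph $A\subseteq\cC(S)$ with finite quotient. Then $A$ is a quasi-isometrically embedded quasi-line with stabilizer $\EC(f)$, and its distinct translates have bounded closest point projections to each other~\cite{BF}.
\end{enumerate}
The set $\EC(f)\mu_0$ has uniformly bounded projection to every $Y\neq S$. Indeed, only a bounded stretch of this orbit passes near $\partial Y$ in $\cC(S)$, and~\ref{M2} applies on each side of that stretch.

If $G$ is a residually finite hyperbolic group, we use a single domain $S$ and take both $\cC(S)$ and $\cM$ to be a Cayley graph. The facts above still hold, those about proper domains being vacuous, and we treat the two cases together.

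\ip{Pieces.} A \emph{piece} $y$ is a domain $Y$ with a subgraph $C_y\subseteq\cC(Y)$ of one of three kinds. To each piece we attach a set of markings $M_y$.
\begin{itemize}
\item An \emph{axis}: $Y=S$ and $C_y=gA$. Here $M_y=g\EC(f)\mu_0$.
\item An \emph{annulus}: $Y$ is an annulus and $C_y=\cC(Y)$. Here $M_y$ consists of the markings whose base contains the core of $Y$.
\item A \emph{segment}: $Y$ is not an annulus and $C_y$ is a finite geodesic. Here $M_y$ consists of the markings whose base contains $\partial Y$ and a vertex of $C_y$. For a hyperbolic group, $M_y$ is the vertex set of $C_y$.
\end{itemize}
The $C_y$ are uniformly quasi-isometrically embedded. Let $\pi_y(\mu)$ be the closest point projection of $\pi_Y(\mu)$ to $C_y$, and for a piece $x$ let $\pi_y(x)=\pi_y(M_x)$. We write $d_y(\cdot,\cdot)$ for the diameter in $C_y$ of the union of two such projections. Distinct pieces are \emph{$B$--transverse} if one of the following holds:
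\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} their domains are transverse;
\item\label{T2} they have the same domain, and the closest point projection of each to the other has diameter at most $B$;
\item\label{T3} one is an axis and the domain of the other is not $S$.
\end{enumerate}

\begin{lemma}\label{lem:pieces}
For each $B$ there is a $\theta(B)>0$ such that any set of pairwise $B$--transverse pieces is a system of graphs with constant $\theta(B)$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be $B$--transverse, with domains $X$ and $Y$. We claim that the diameters of $\pi_y(x)$ and $\pi_x(y)$, and the numbers $\min\{d_x(\mu,y),d_y(\mu,x)\}$ for $\mu\in\cM$, are bounded in terms of $B$.

In case~\ref{T1}, the set $\pi_Y(M_x)$ is uniformly close to $\pi_Y(\partial X)$, and symmetrically. The claim follows from~\ref{M2}, since closest point projections are coarsely Lipschitz. In case~\ref{T2}, the sets $\pi_Y(M_x)$ and $\pi_Y(M_y)$ lie uniformly close to $C_x$ and $C_y$. The claim is then the usual one for quasi-convex subsets of a hyperbolic space with bounded mutual projections~\cite[Proposition~3.1]{BBF21}, applied to $C_x$, $C_y$ and $\pi_Y(\mu)$.

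In case~\ref{T3}, say $x$ is the axis. We noted that $\pi_Y(M_x)$ is bounded, and $\pi_S(M_y)$ is uniformly close to $\partial Y$. This bounds the two diameters. Given $\mu$, choose $\nu\in M_x$ with $\pi_S(\nu)$ uniformly close to $\pi_x(\mu)$. A geodesic from $\pi_S(\mu)$ to $\pi_S(\nu)$ projects to $C_x$ uniformly close to $\pi_x(\mu)$. If $d_x(\mu,y)$ is large, this geodesic therefore stays far from $\partial Y$. Then~\ref{M2} bounds $d_Y(\mu,\nu)$, and hence $d_y(\mu,x)$.

The claim gives Boundedness and, taking $\mu\in M_z$, the Inequality on triples. For Finiteness, take $\mu\in M_x$ and $\nu\in M_z$. By~\ref{M3}, the pieces with $d_y(\mu,\nu)$ large lie in finitely many domains $Y$. Each such piece fellow travels a long subsegment of a fixed geodesic from $\pi_Y(\mu)$ to $\pi_Y(\nu)$. There are finitely many subsegments, and by~\ref{T2} distinct pieces cannot share one that is long compared with $B$.
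\end{proof}

Closest point projection to a quasi-convex subset of a hyperbolic space takes a point near a geodesic to a point near the geodesic between the projections of its endpoints. So along a hierarchy path, the projections to a piece $y$ satisfy the reverse triangle inequality in $\cC(Y)$ up to a uniform additive error. Passing to the metric of $C_y$, we obtain a constant $c\geq1$, the same for all pieces, with the following property. If $N$ subpaths of a hierarchy path from $\mu$ to $\nu$ have disjoint interiors and endpoints $\mu_i,\nu_i$, then
\begin{equation}\label{eq:additive}
d_y(\mu,\nu)\geq\sum_{i=1}^N\Bigl(\frac{d_y(\mu_i,\nu_i)}{c}-c\Bigr).
\end{equation}

Let $\cA$ be the set of axes. By~\ref{M6}, its elements are pairwise $B_0$--transverse for some $B_0$. Put $\theta_0=\theta(B_0)$, and write $T(\theta)=c(2000\theta+c)$.

\begin{lemma}\label{lem:systems}
There are $\theta_1\geq\theta_0$, an integer $\ell\geq1$, a finite index normal subgroup $G'$ of $G$, and $G'$--orbits $\Sigma_1,\ldots,\Sigma_m$ of annuli and segments with the following properties.
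\begin{enumerate}
\item Each $\cA\cup\Sigma_j$ is a system of graphs with constant $\theta_1$.
\item If $d_{\cM}(\mu,\nu)=\ell$, then either $d_y(\mu,\nu)\geq T(\theta_0)$ for some $y\in\cA$, or $d_y(\mu,\nu)\geq T(\theta_1)$ for some $y\in\bigcup\Sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B_1\geq B_0$ so large that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If a segment in $\cC(S)$ from $\pi_S(\mu)$ to $\pi_S(\nu)$ is not $B_1$--transverse to an axis $x$, then $d_x(\mu,\nu)\geq T(\theta_0)$.
\item For any segment $y$ with domain $Y$, the elements $g\in\Stab_G(Y)$ for which $gy$ is neither equal nor $B_1$--transverse to $y$ induce only finitely many isometries of $\cC(Y)$.
\end{enumerate}
Item (a) holds for large $B_1$ because the segment then fellow travels $C_x$ for a long time. In (b), such a $g$ takes two distant vertices of $C_y$ uniformly close to two vertices of $C_y$. There are finitely many choices of these four vertices, and by the acylindricity in~\ref{M1} each choice allows finitely many isometries. The required size of $B_1$ does not depend on $y$. Put $\theta_1=\max\{\theta_0,\theta(B_1)\}$.

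By~\ref{M3}, there is an $\ell$ such that any $\mu,\nu$ at distance $\ell$ satisfy $d_y(\mu,\nu)\geq T(\theta_1)$ for some piece $y$ that is either an annulus or a segment from $\pi_Y(\mu)$ to $\pi_Y(\nu)$. There are finitely many $G$--orbits of such pairs. Choose a piece for one pair in each orbit, and discard it if it fails to be $B_1$--transverse to some axis. Let $\Sigma$ be the union of the $G$--orbits of the finitely many pieces that remain. By (a), item (2) holds with $\Sigma$ in place of $\bigcup\Sigma_j$.

Let $y$ be one of the remaining segments, and let $g$ be as in (b). In the case of a mapping class group, $g$ moves some curve $\alpha\in\cC(Y)$. Its commutator with the Dehn twist $\tau_\alpha$ is $\tau_{g\alpha}\tau_\alpha^{-1}\neq1$. Choosing one $\alpha$ for each induced isometry, we obtain finitely many such commutators. By~\ref{M5}, some finite index normal subgroup $G'$ contains none of them, and hence contains no such $g$. For a hyperbolic group there are only finitely many $g$, and we exclude them directly.

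We may also assume that $G'$ lies in the subgroup from~\ref{M5}. As $G'$ is normal, each of its orbits $\Sigma_1,\ldots,\Sigma_m$ in $\Sigma$ then consists of pairwise $B_1$--transverse pieces. Item (1) follows from Lemma~\ref{lem:pieces}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qt}]
Take the data of Lemma~\ref{lem:systems}. Let $\Y_0=\cA$, with constant $\theta_0$, and for $1\leq j\leq m$ let $\Y_j=\cA\cup\Sigma_j$, with constant $\theta_1$. Choose $n_0$ so that $\grp{f^{n_0}}$ lies in $G'$ and is normal in $\EC(f)$, and so that its nontrivial elements move every vertex of $A$ by at least $91\theta_1$. The same then holds for any positive multiple $n$ of $n_0$.

Set $R_y=g\grp{f^n}g^{-1}$ if $y$ is the axis $gA$, and $R_y=1$ for all other pieces. For the action of $G'$ on each $\Y_j$, this is an equivariant $91\theta_1$--spinning family, and it generates $H=\nc{f^n}$. Each $C_y/R_y$ is a geodesic segment, an annular curve graph, or a copy of the finite graph $A/\grp{f^n}$. So Proposition~\ref{prop:spaces} provides actions of $G'/H$ on quasi-trees $\cT_0,\ldots,\cT_m$. Let $o$ be the axis $A$, and choose base points $t_j\in C_{\bar o}\subseteq\cT_j$. We will bound the word length of $\bar g\in G'/H$ by an affine function of $\sum_jd_{\cT_j}(t_j,\bar gt_j)$. We may ignore the finitely many $\bar g$ in the image of $\EC(f)$.

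By Proposition~\ref{prop:spaces}(1), $\bar g$ has a representative $g$ such that $(o,go)$ is efficient in $\Y_0$. This pair is efficient in every $\Y_j$, because $\theta_1\geq\theta_0$ and $R_y$ is trivial for $y\notin\cA$. Multiplying $g$ on either side by an element of $R_o$ preserves efficiency. Left multiplication translates $\pi_o(go)$ and leaves $g^{-1}o$ unchanged, while right multiplication translates $\pi_o(g^{-1}o)$ and leaves $go$ unchanged. As $R_o$ acts cocompactly on $A$, we may therefore assume that
\[ d_o(\mu_0,g\mu_0)\leq c'\qquad\text{and}\qquad d_{go}(\mu_0,g\mu_0)\leq c', \]
where $c'$ depends on $n$ but not on $\bar g$.

Take a hierarchy path from $\mu_0$ to $g\mu_0$. For as long as possible, let $\mu_i$ be its first vertex after $\mu_{i-1}$ at distance $\ell$ from $\mu_{i-1}$. This gives $\mu_0,\ldots,\mu_k$ with $d_{\cM}(\mu_0,g\mu_0)\leq\ell(k+1)$. Select a piece for each pair $(\mu_{i-1},\mu_i)$ using Lemma~\ref{lem:systems}(2). If $y$ is selected $N\geq1$ times, then by~\eqref{eq:additive} the number $d_y(\mu_0,g\mu_0)$ is at least $2000\theta_0N$ when $y$ is an axis, and at least $2000\theta_1N$ otherwise. For $y\neq o,go$ we have $d_y(o,go)\geq d_y(\mu_0,g\mu_0)$, since $\mu_0\in M_o$ and $g\mu_0\in M_{go}$. Counting the axes in $\Y_0$ and the elements of $\Sigma_j$ in $\Y_j$, Proposition~\ref{prop:spaces}(2) gives
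\[ \sum_{j=0}^m d_{\cT_j}(t_j,\bar gt_j)\geq\tfrac1{16}\bigl(2000\theta_0k-2c'\bigr). \]
The word length of $g$ in $G'$, and hence that of $\bar g$ in $G'/H$, is bounded by an affine function of $k$. Orbit maps are Lipschitz, so the orbit map $G'/H\to\prod\cT_j$ is a quasi-isometric embedding.

Finally, a group has property (QT) whenever a finite index subgroup does~\cite[Section~2.2]{BBF21}. Hence $G/H$ has property (QT).
\end{proof}

\section{Examples}\label{sec:examples}

We close with two examples. The first shows that Theorem~\ref{thm:quasi-tree} needs a lower bound on $K/\theta$, and the second concerns the hypothesis of Corollary~\ref{co:acylindrical}.

\subsection{First example}
Let $G=\mathrm{PSL}_2(\Z)$ and $\Y=\mathbb Q\cup\{\infty\}$. For reduced fractions put $i(p/q,r/s)=|ps-qr|$, and define
\[ d_y(x,z)=\frac{i(x,z)}{i(x,y)\,i(y,z)}. \]
These functions are $G$--invariant, and $d_\infty(x,z)=|x-z|$. We have $d_y(x,z)\,d_z(x,y)\leq1$, and the inequality $d_y(x,z)>1$ bounds both $i(x,y)$ and $i(y,z)$. So the projection axioms hold with constant $1$, and hence with $\theta=3$. We claim that for this $\theta$ the graph $\P_1(\Y)$ is the Farey graph.

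If $i(x,z)=1$, then $d'_y(x,z)\leq d_y(x,z)\leq1$ for all $y$. If $i(x,z)>1$, then $d_y(x,z)\geq2$ for some $y$: move $x$ to $\infty$ and let $y$ be an integer nearest to $z$. Now move this $y$ to $\infty$, so that $|x-z|\geq2$. For distinct rationals $u$ and $w$ we have $d_u(w,\infty)\leq1/|w-u|$. Thus $d_u(x',z')>6$ forces $x'$ or $z'$ to be within $1/3$ of $u$. Every pair in $\mathcal H(x,z)$ therefore has one member within $1/3$ of $x$ and the other within $1/3$ of $z$. Hence $d'_\infty(x,z)\geq4/3$, which proves the claim.

A path in the Farey graph that avoids $\infty$ visits every integer between its endpoints, and a geodesic visits at most three integers. So the endpoints of an edge avoiding $\infty$, of a path avoiding the $2$--neighborhood of $\infty$, or of a geodesic avoiding $\infty$ satisfy $d_\infty\leq4$. These are the bounded edge, path and geodesic image properties, so the Farey graph is a projection complex in the sense of~\cite{CM}. It is also a quasi-tree.

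The conjugates of the group generated by $x\mapsto x+n$ form an equivariant $n$--spinning family. The quotient $G/H$ is the $(2,3,n)$ triangle group, and it acts properly and cocompactly on $\P_1(\Y)/H$. For all $n\geq7$, this graph is therefore quasi-isometric to the hyperbolic plane.

\subsection{Second example}
Let $F$ be an infinite group and let $G=F*\grp{t}$, with $t$ of infinite order. View $G$ as an HNN extension of $V=F*tFt^{-1}$ with stable letter $t$, and let $T$ be its Bass--Serre tree. Distinct edges at a vertex have trivial common stabilizer, so the action on $T$ is acylindrical. Given $K\geq3\theta$ and $L>4K$, set $d_v(x,z)=L$ if $v$ separates $x$ from $z$, and $d_v(x,z)=0$ otherwise. The strong projection axioms hold, and $\Ps_K=T$.

The kernel of the homomorphism $V\to F$ that identifies the two factors acts freely on the edges at the vertex fixed by $V$. Its conjugates therefore form an equivariant $L$--spinning family. The quotient group is $F\times\Z$, and the quotient graph is a line on which $F$ acts trivially. This action is not acylindrical.

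\end{document}
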